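\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\scal}[2]{\left\langle #1, #2 \right\rangle}
\DeclareMathOperator{\Be}{Beta}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title[Sharp Khinchin--Kahane inequalities]{Sharp Khinchin--Kahane inequalities for sums of independent uniform random variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the best constant in the $L_p - L_q$ moment comparison for sums of independent uniform random variables with coefficients in an arbitrary normed space, for all $1 \leq p \leq 2$ and $q \geq p$. It is the ratio of the Gaussian norms, the same as for real coefficients. For random variables uniform on the complex disc, we obtain the analogous result for all $0 < p \leq 2$ and $q \geq p$.
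\end{abstract}

\maketitle

\section{Introduction and results}

Optimal Khinchin-type inequalities are known for many distributions, as long as the coefficients are numbers (see, e.g. \cite{BC, ENT, H, KK}). Kahane showed in \cite{Kah} that the moments of a sum of random signs remain comparable when the coefficients are vectors in an arbitrary normed space. A conjecture of Kwapie\'n predicts that the best constants do not change either (see, e.g. \cite{Ol}). The standard scalar tools, Schur-convexity and Fourier-analytic formulae, do not apply to a general norm, and sharp vector-valued results are rare. This paper establishes the analogue of Kwapie\'n's conjecture for the uniform distribution whenever the smaller exponent lies in $[1,2]$.

\subsection{Moments}
Throughout, $U_1, U_2, \dots$ are independent and uniform on $[-1,1]$, and $Z$ is a standard Gaussian random variable. For a random vector $S$ in a normed space we write $\|S\|_p = (\E\|S\|^p)^{1/p}$. Given $0 < p \leq q < \infty$, let $K_{p,q}$ be the least constant such that
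\begin{equation}\label{eq:kahane}
\left\|\sum_{j=1}^n U_ja_j\right\|_q \leq K_{p,q}\left\|\sum_{j=1}^n U_ja_j\right\|_p
\end{equation}
holds for every normed space, every $n \geq 1$ and all vectors $a_1, \dots, a_n$ in that space. The central limit theorem gives $K_{p,q} \geq \|Z\|_q/\|Z\|_p$.

For \emph{real} coefficients and $p \leq 2 \leq q$, this Gaussian ratio is the best constant. That is due to Lata\l a and Oleszkiewicz \cite{LO-unif} for $p \geq 1$ and to Chasapis, Gurushankar and Tkocz \cite{CGT} for $0 < p < 1$. Negative exponents were treated in \cite{CKT}.

For general norms, one can write $U_1$ as a series $\sum_k 2^{-k}\varepsilon_k$ of independent random signs and invoke what is known for those. This gives $K_{1,2} \leq \sqrt2$ by \cite{LO-best} and $K_{2,4} = 3^{1/4}$ by the work of Kwapie\'n, Lata\l a and Oleszkiewicz \cite{KLO}; see also \cite{Ol} for asymptotically sharp bounds. We are not aware of any other pair $p < q$ for which $K_{p,q}$ has been determined in the literature. For Gaussian summands, the sharp vector-valued inequality holds for all exponents, as a consequence of the S-inequality \cite{LO-S}. Its proof uses Ehrhard's symmetrisation, which is specific to Gaussian measure. For unconditional norms and certain other product measures, see \cite{NT}.

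We prove the following.

\begin{theorem}\label{thm:main}
For all $1 \leq p \leq 2$ and $q \geq p$, we have
\[
K_{p,q} = \frac{\|Z\|_q}{\|Z\|_p}.
\]
The same holds for every $p \geq 1$ when $q/p$ is an integer.
\end{theorem}

In particular, $K_{1,2} = \sqrt{\pi/2}$, and the Gaussian $L_p - L_2$ constants of \cite{LO-unif} are valid in every normed space for all $1 \leq p < \infty$. For random signs the best $L_1 - L_2$ constant is $\sqrt2 > \sqrt{\pi/2}$, so Theorem \ref{thm:main} could not be obtained by transferring the constants for random signs, even if Kwapie\'n's conjecture were known in full.

The Gaussian comparison is not limited to power functions.

\begin{theorem}\label{thm:Phi}
Let $S = \sum_{j=1}^n U_ja_j$, where the $a_j$ lie in a normed space, and let $\sigma = \|S\|_2$. If $\Phi\colon\R\to\R$ is an even $C^2$ function such that $\Phi''$ is convex and grows at most polynomially, then
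\[
\E\Phi(\|S\|) \leq \E\Phi(\sigma Z).
\]
\end{theorem}

Summing over the even moments, we get $\E\cosh(\lambda\|S\|) \leq e^{\lambda^2\sigma^2/2}$ for all $\lambda \in \R$.

\subsection{Other distributions}
The proofs use only one property of the uniform distribution. We say that nonnegative random variables $R, R'$ are \emph{negatively dependent} if
\[
\E f(R)g(R') \leq \E f(R)\,\E g(R')
\]
for all nonnegative nondecreasing functions $f, g$ (this is Lehmann's negative quadrant dependence, \cite{Le}). We call a random variable \emph{admissible} if it has finite moments of all orders and is distributed as a coordinate of a rotationally invariant random vector $\xi = (\xi^{(1)},\xi^{(2)},\xi^{(3)})$ in $\R^3$ for which $|\xi^{(1)}+i\xi^{(2)}|$ and $|\xi^{(3)}|$ are negatively dependent. Uniform random variables on $[-1,1]$ are admissible, and so are those with density proportional to $e^{-|x|^r}$, $r \geq 2$ (Lemma \ref{lm:adm}).

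\begin{theorem}\label{thm:adm}
Let $X_1, \dots, X_n$ be independent admissible random variables and let $S = \sum_{j=1}^n X_ja_j$, where the $a_j$ lie in a normed space. Then, for $p, q$ as in Theorem \ref{thm:main},
\begin{equation}\label{eq:goal}
\|S\|_q \leq \frac{\|Z\|_q}{\|Z\|_p}\|S\|_p.
\end{equation}
Moreover, $S$ satisfies the conclusion of Theorem \ref{thm:Phi}.
\end{theorem}

In this range of exponents we thus also recover the Gaussian moment comparison of \cite{LO-S}, without symmetrisation. Another consequence concerns the unit ball $B_r^n$ of $\ell_r^n$, whose linear functionals were studied in \cite{ENT}.

\begin{corollary}\label{cor}
Let $2 \leq r \leq \infty$, let $X$ be uniform on $B_r^n$ and let $p,q$ be as in Theorem \ref{thm:main}. Every seminorm $f$ on $\R^n$ satisfies
$\|f(X)\|_q \leq \frac{\|Z\|_q}{\|Z\|_p}\|f(X)\|_p$.
For each $r$, this is the best constant independent of $n$.
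\end{corollary}

\subsection{The complex case}
For the disc, our method also reaches $0 < p < 1$. For scalar coefficients, compare \cite{BC, KK}.

\begin{theorem}\label{thm:disc}
Let $D_1, D_2, \dots$ be independent and uniform on the unit disc in $\CC$. Let $0 < p \leq 2$ and $q \geq p$. For all vectors $a_1, \dots, a_n$ in a complex normed space,
\[
\left\|\sum_{j=1}^n D_ja_j\right\|_q \leq \frac{\Gamma(1+q/2)^{1/q}}{\Gamma(1+p/2)^{1/p}}\left\|\sum_{j=1}^n D_ja_j\right\|_p,
\]
and this is the best constant independent of $n$.
\end{theorem}

\subsection{Organisation of the paper}
Section \ref{sec:proof} explains the method and derives Theorem \ref{thm:main} from a decoupling lemma and two inequalities for seminorms in the plane. The lemmas are proved in Section \ref{sec:lemmas} and the planar inequalities in Section \ref{sec:planar}. Section \ref{sec:Phi} is devoted to Theorem \ref{thm:Phi}, and Section \ref{sec:disc} to Corollary \ref{cor} and Theorem \ref{thm:disc}. In the real case we work with admissible summands throughout, so Theorem \ref{thm:adm} is proved along the way.

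\section{Proof of the main result}\label{sec:proof}

\subsection{Overview}
A uniform random variable is a coordinate of a random point on the sphere $S^2$. This lift has been useful in the scalar theory, see \cite{BC, CGT, CKT, KK}. We use all three coordinates at once. They produce three dependent copies of $S$ with two properties.

First, their joint law is rotationally invariant. We may therefore average over rotations, which brings in only the restrictions of the norm to planes. For independent Gaussian vectors, the use of such rotations goes back to Fernique \cite{Fer}. Second, subharmonic functions of different copies are negatively correlated, which is a sufficient substitute for independence.

These two facts quickly give \eqref{eq:goal} when $q/p$ is an integer. For other exponents we argue in the spirit of Stein's method, with a test function $W$ solving a fractional integral equation. This function need not be convex, but it defines a subharmonic function in the plane, and this is why the third coordinate is needed. For $p=2$, the resulting inequality is a relative of the ``new better than used in expectation'' property, a classical route to comparisons with the exponential distribution (see \cite{BP}).

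\subsection{Details}
We write $\Be(k,l)$ for the law on $(0,1)$ with density proportional to $t^{k-1}(1-t)^{l-1}$. Auxiliary random variables are always independent of everything else. We let $\K$ be $\R$ or $\CC$, with $d = \dim_\R\K$, and we put
\[
\mu_r = \E|Z/\sqrt2|^r = \frac{1}{\sqrt\pi}\Gamma\left(\frac{r+1}{2}\right).
\]

Let $S = \sum_j X_ja_j$ be as in Theorem \ref{thm:adm}, not identically zero. Let $\xi_1, \dots, \xi_n$ be independent random vectors in $\R^3$ witnessing the admissibility of $X_1, \dots, X_n$. Consider the random seminorm
\[
N(x) = \left\|\sum_{j=1}^n \scal{\xi_j}{x}a_j\right\|, \qquad x \in \R^3.
\]
Its law is invariant under orthogonal transformations of $\R^3$. With $e_1, e_2, e_3$ the standard basis, set
\[
N_k = N(e_k), \qquad H = \frac1\pi\int_0^{2\pi} N(e_1\cos t + e_2\sin t)^2\,\dd t.
\]
Each $N_k$ has the same law as $\|S\|$. The negative correlation comes from the next lemma, in which a subharmonic function of a real variable means a convex one.

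\begin{lemma}\label{lm:dec}
Let $(\zeta_j,\zeta_j')$, $j \leq n$, be independent random vectors in $\CC\times\K$. Suppose that the law of each is invariant under multiplying either component by a unimodular scalar from its field, and that $|\zeta_j|, |\zeta_j'|$ are negatively dependent. If $A\colon\CC^n\to[0,\infty)$ and $B\colon\K^n\to[0,\infty)$ are continuous and subharmonic in each variable, then
\[
\E A(\zeta)B(\zeta') \leq \E A(\zeta)\,\E B(\zeta').
\]
\end{lemma}

Convex functions are subharmonic in each variable. So is $z \mapsto W(\nu(z)^2)$, whenever $\nu$ is a complex seminorm on $\CC^n$ and $W\colon[0,\infty)\to[0,\infty)$ satisfies
\begin{equation}\label{eq:class}
W \text{ is continuous and nondecreasing, and } t \mapsto W(e^t) \text{ is convex}.
\end{equation}
Indeed, $\log\nu$ is a supremum of logarithms of moduli of linear functionals, so in each variable it is subharmonic or identically $-\infty$.

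Take $\zeta_j = \xi_j^{(1)}+i\xi_j^{(2)}$ and $\zeta_j' = \xi_j^{(3)}$. Then $H = \nu(\zeta)^2$ for the complex seminorm
\[
\nu(z) = \left(\frac1\pi\int_0^{2\pi}\Big\|\sum_{j=1}^n \mathrm{Re}(e^{-it}z_j)a_j\Big\|^2\dd t\right)^{1/2}.
\]
For $p \geq 1$, $N_3^p$ is a convex function of $\zeta'$. Lemma \ref{lm:dec} thus gives
\begin{align}
\E N_3^p\psi(N_1) &\leq \E\|S\|^p\cdot\E\psi(\|S\|), \label{eq:dec1}\\
\E N_3^pW(H) &\leq \E\|S\|^p\cdot\E W(H), \label{eq:dec2}
\end{align}
for every convex nondecreasing $\psi\colon[0,\infty)\to[0,\infty)$ and every $W$ as in \eqref{eq:class}.

Lower bounds on the left hand sides come from averaging over rotations. Here and below, $(x,y)$ is a uniformly random orthonormal basis of $\K^2$.

\begin{theorem}\label{thm:pl1}
Let $p > 0$ and $b \sim \Be(d/2,p/2)$. For every seminorm $M$ on $\K^2$ and every nondecreasing $\psi\colon[0,\infty)\to[0,\infty)$,
\[
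\E M(y)^p\psi\big(M(x)\big) \geq \E M(x)^p\psi\big(\sqrt{b}\,M(x)\big).
\]
\end{theorem}

Apply this to the restriction of $N$ to the span of $e_1, e_3$ and take the expectation over $N$. By rotational invariance and \eqref{eq:dec1}, for $p \geq 1$, $b \sim \Be(1/2,p/2)$ and convex nondecreasing $\psi \geq 0$,
\begin{equation}\label{eq:stein}
\E\|S\|^p\psi\big(\sqrt b\,\|S\|\big) \leq \E\|S\|^p\cdot\E\psi(\|S\|).
\end{equation}
Since $\E b^{r/2} = \mu_p\mu_r/\mu_{p+r}$, the choice $\psi(t) = t^r$ yields
\[
\frac{\E\|S\|^{p+r}}{\mu_{p+r}} \leq \frac{\E\|S\|^p}{\mu_p}\cdot\frac{\E\|S\|^r}{\mu_r}, \qquad p, r \geq 1.
\]
By induction, \eqref{eq:goal} holds whenever $p \geq 1$ and $q/p$ is an integer.

We turn to general exponents. For $0 < p \leq 2$ and $q > p$, put
\[
\alpha = \frac p2, \qquad \kappa = \frac q2, \qquad \delta = \kappa-\alpha.
\]
We write the Riemann--Liouville integral of order $\alpha$ in the form
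\[
I^\alpha W(t) = \frac{t^\alpha}{\Gamma(1+\alpha)}\E W(\beta t), \qquad \beta \sim \Be(1,\alpha).
\]

\begin{lemma}\label{lm:W}
Let $0 < p \leq 2$ and $q > p$. There is a function $W$, smooth on $(0,\infty)$, which satisfies \eqref{eq:class}, the bound $W(t) \geq t^\delta/\Gamma(1+\delta)$ and the equation
\begin{equation}\label{eq:W}
I^\alpha W(t) = W(t) - 1 + \frac{t^\kappa}{\Gamma(1+\kappa)}, \qquad t \geq 0.
\end{equation}
If $q \leq 2p$, then $W$ is also concave.
\end{lemma}

\begin{theorem}\label{thm:pl2}
Let $1 \leq p \leq 2$ and $p < q \leq 2p$. Let $W$ be as in Lemma \ref{lm:W} and $b \sim \Be(1/2,p/2)$. For every seminorm $M$ on $\R^2$, with $h = 2\E M(x)^2$,
\[
\frac{1}{\mu_p}\E M(x)^pW\big(bM(x)^2+M(y)^2\big) \geq W(h) - 1 + \frac{1}{\mu_q}\E M(x)^q.
\]
\end{theorem}

Suppose that $1 \leq p \leq 2$ and $p < q \leq 2p$, and normalise so that $\E\|S\|^p = \mu_p$. We claim that
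\begin{align*}
\E W(H) &\geq \frac{1}{\mu_p}\E N_3^pW(H) \\
&\geq \frac{1}{\mu_p}\E N_3^pW(N_1^2+N_2^2) \\
&\geq \frac{1}{\mu_p}\E N_1^pW(bN_1^2+N_2^2) \\
&\geq \E W(H) - 1 + \frac{1}{\mu_q}\E\|S\|^q.
\end{align*}
The first inequality is \eqref{eq:dec2}. For the second, average over the rotations fixing $e_3$. The average of $N_1^2+N_2^2$ is $H$ and $W$ is concave, so Jensen's inequality applies. For the third, average over the rotations fixing $e_2$ and use Theorem \ref{thm:pl1} with $\psi(t) = W(t^2+N_2^2)$. For the fourth, average again over the rotations fixing $e_3$ and use Theorem \ref{thm:pl2}.

As $W$ is concave, $\E W(H)$ is finite. Hence $\E\|S\|^q \leq \mu_q$, which is \eqref{eq:goal}. This covers $1 \leq p \leq q \leq 2$, as well as $p = 2 \leq q \leq 4$. The case $p=2$, $q \geq 3$ is Theorem \ref{thm:Phi} with $\Phi(t) = |t|^q$, which we deduce from \eqref{eq:stein} in Section \ref{sec:Phi}. For $1 \leq p < 2 < q$, combine the inequalities for the pairs $(p,2)$ and $(2,q)$. Together with Lemma \ref{lm:adm} and the lower bound from the central limit theorem, this proves Theorem \ref{thm:main}.

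\section{Auxiliary lemmas}\label{sec:lemmas}

\subsection{Lemmas concerning negative dependence}

\begin{lemma}\label{lm:adm}
The random variable $U_1$ is admissible. So is every random variable with a density of the form $t \mapsto \int_{t^2}^\infty w$, where $w$ is log-concave on $(0,\infty)$. This includes the densities proportional to $e^{-|t|^r}$, $r \geq 2$.
\end{lemma}
\begin{proof}
Put $R = |\xi^{(1)}+i\xi^{(2)}|^2$ and $R' = |\xi^{(3)}|^2$; squaring does not affect negative dependence. For $U_1$, take $\xi$ uniform on $S^2$. Then $R + R' = 1$ and Chebyshev's association inequality applies.

In the second case, let $\xi$ have density $w(|z|^2)/\pi$, $z \in \R^3$. Its coordinates have the required density, and all moments are finite because $w$ decays at least exponentially. The pair $(R,R')$ has density $\rho(u,v) = v^{-1/2}w(u+v)$. For bounded nondecreasing $f, g$, the covariance of $f(R)$ and $g(R')$ equals
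\[
\int_{u<u',\ v<v'}\big(f(u')-f(u)\big)\big(g(v')-g(v)\big)\big[\rho(u,v)\rho(u',v')-\rho(u,v')\rho(u',v)\big].
\]
The square bracket is nonpositive by the log-concavity of $w$. Monotone convergence removes the boundedness assumption. For $e^{-|t|^r}$, the function $w(t)$ is proportional to $t^{r/2-1}e^{-t^{r/2}}$, which is log-concave when $r \geq 2$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lm:dec}]
We may write $(\zeta_j,\zeta_j') = (R_j\omega_j,R_j'\omega_j')$, where $R_j, R_j'$ are the moduli and $\omega_j, \omega_j'$ are uniform unimodular scalars, independent of each other and of the moduli. Averages of a subharmonic function over concentric spheres are nondecreasing in the radius. Thus
\[
\bar A(r) = \E A(r_1\omega_1,\dots,r_n\omega_n), \qquad \bar B(r) = \E B(r_1\omega_1',\dots,r_n\omega_n')
\]
are nondecreasing in each $r_j \geq 0$, and $\E A(\zeta)B(\zeta') = \E\bar A(R)\bar B(R')$. Conditioning on the other pairs, we see that this expectation does not decrease when $R_1'$ is replaced with a copy independent of everything else. We do the same with $R_2', \dots, R_n'$ in turn and arrive at $\E\bar A(R)\,\E\bar B(R')$.
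\end{proof}

\subsection{Lemmas concerning seminorms in dimension two}
For the uniformly random unit vector $x = (x_1,x_2)$ in $\K^2$, we write $c = |x_1|$ and $s = |x_2|$. Then $c^2+s^2 = 1$, and both $c^2$ and $s^2$ have the law $\Be(d/2,d/2)$.

\begin{lemma}\label{lm:Q}
For every seminorm $M$ on $\K^2$, there is a continuous nondecreasing function $Q\colon[0,1]\to[0,\infty)$ such that $M(x)$ has the same law as $Q(c)$ and $Q(r)/r$ is nonincreasing on $(0,1]$. Moreover, $Q(1)$ is the maximum of $M$ on the unit sphere.
\end{lemma}
\begin{proof}
We may assume that this maximum is $1$. Identify unit vectors which differ by a scalar factor. With the metric $\rho(z,z') = \arccos|\scal{z}{z'}|$, they form a $d$-dimensional sphere of radius $1/2$, on which $x$ is uniformly distributed.

By duality, $M(z)$ is a supremum of functions $\lambda\cos\rho(z,z')$ with $0 \leq \lambda \leq 1$. The function $t \mapsto \arccos(\lambda\cos t)$ is $1$-Lipschitz, since $\lambda^2\sin^2t \leq 1-\lambda^2\cos^2t$. Therefore $g = \arccos M$ is $1$-Lipschitz, with minimum $0$.

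Let $T = \arccos c$, which is the distance from $x$ to a fixed point, and set
\[
g^*(t) = \min\{u \geq 0:\ \Prob(g(x) \leq u) \geq \Prob(T \leq t)\}, \qquad 0 \leq t \leq \pi/2.
\]
Then $g^*$ is nondecreasing, $g^*(0) = 0$, and $g^*(T)$ has the same law as $g(x)$. The set $\{g \leq g^*(t)\}$ is nonempty and has at least the measure of a cap of radius $t$. Its $\varepsilon$-neighbourhood is contained in $\{g \leq g^*(t)+\varepsilon\}$. The isoperimetric inequality on the sphere (elementary for the circle) gives $g^*(t+\varepsilon) \leq g^*(t)+\varepsilon$. In particular, $g^*(t) \leq t$.

Define $Q(\cos t) = \cos g^*(t)$. For almost every $t \in (0,\pi/2)$,
\[
\frac{\dd}{\dd t}\log\frac{\cos g^*(t)}{\cos t} = \tan t - (g^*)'(t)\tan g^*(t) \geq 0.
\]
Hence $Q(r)/r$ is nonincreasing in $r = \cos t$.
\end{proof}

The next lemma is an instance of the single-crossing principle of Karlin and Novikoff \cite{KN}.

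\begin{lemma}\label{lm:cx}
Let $M$ be a nonzero seminorm on $\R^2$ and $h = 2\E M(x)^2$. Then $M^2 \leq h$ on the unit circle, and every continuous concave $\chi\colon[0,h]\to\R$ satisfies
\[
\E\chi\big(M(x)^2\big) \geq \E\chi(hc^2).
\]
\end{lemma}
\begin{proof}
Since $Q(c) \geq cQ(1)$ and $\E c^2 = \frac12$, we have $h \geq Q(1)^2$. The random variables $Q(c)^2$ and $hc^2$ have the same mean, so $Q(r_0)^2 = hr_0^2$ for some $r_0 \in (0,1)$. For the same reason we may subtract a linear function from $\chi$, and thus assume that $\chi$ attains its maximum at $hr_0^2$. The two monotonicity properties of $Q$ show that $Q(r)^2$ lies between $hr^2$ and $hr_0^2$, for every $r$. Consequently, $\chi(Q(r)^2) \geq \chi(hr^2)$.
\end{proof}

\subsection{The lemma concerning the test function}

\begin{proof}[Proof of Lemma \ref{lm:W}]
Let $\theta = q/p-1$, so that $\delta = \alpha\theta$ and $\kappa = \alpha(1+\theta)$. Define
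\[
V(t) = \frac{1}{\Gamma(1+\theta)}\int_0^\infty (t+u)^\theta e^{-u}\,\dd u, \qquad t \geq 0.
\]
We have $V(0) = 1$ and, integrating by parts, $V'(t) = V(t) - t^\theta/\Gamma(1+\theta)$. Therefore
\begin{equation}\label{eq:V}
\int_0^t V = V(t) - 1 + \frac{t^{1+\theta}}{\Gamma(2+\theta)}.
\end{equation}
Let $L$ be a Mittag-Leffler random variable, that is $L = Y^{-\alpha}$, where $Y > 0$ has Laplace transform $e^{-t^\alpha}$ (so $L = 1$ when $\alpha = 1$). The formula $Y^{-r} = \Gamma(r)^{-1}\int_0^\infty t^{r-1}e^{-tY}\dd t$ gives
\[
\E L^r = \frac{\Gamma(1+r)}{\Gamma(1+\alpha r)}, \qquad r \geq 0.
\]
We set
\[
W(t) = \E V(t^\alpha L).
\]
This is a positive mixture of the functions $t \mapsto (t^\alpha L+u)^\theta$. Each of them satisfies \eqref{eq:class}, being log-convex in $\log t$, and each is concave when $\theta \leq 1$. Their $k$-th derivatives are bounded in modulus by $C_kt^{-k}(t^\alpha L+u)^\theta$, so $W$ is smooth on $(0,\infty)$. Dropping $u$ gives $W(t) \geq t^\delta\E L^\theta/\Gamma(1+\theta) = t^\delta/\Gamma(1+\delta)$.

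Towards \eqref{eq:W}, let $\beta \sim \Be(1,\alpha)$. For all measurable $f \geq 0$,
\[
\frac{1}{\Gamma(1+\alpha)}\E f(\beta^\alpha L) = \E\int_0^L f.
\]
Indeed, both sides define finite measures on $[0,\infty)$ whose $k$-th moment equals $k!/\Gamma(1+\alpha+\alpha k)$ for $k = 0, 1, \dots$. These moments are at most $2k!$, so they determine the measure. Taking $f(u) = V(t^\alpha u)$ and using \eqref{eq:V}, we obtain
\[
I^\alpha W(t) = \E\int_0^{t^\alpha L}V = W(t) - 1 + \frac{t^\kappa\,\E L^{1+\theta}}{\Gamma(2+\theta)} = W(t)-1+\frac{t^\kappa}{\Gamma(1+\kappa)}. \qedhere
\]
\end{proof}

\section{Planar inequalities: proofs of Theorems \ref{thm:pl1} and \ref{thm:pl2}}\label{sec:planar}

Both theorems are identities for $M(x) = |x_1|$, and both proofs compare a general seminorm with this one. The identities rest on a standard fact, which can be checked by computing moments: for independent factors,
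\begin{equation}\label{eq:beta}
\Be(k,l)\cdot\Be(k+l,m) \ \text{ has the law } \ \Be(k,l+m).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:pl1}]
Under the probability measure weighted by $s^p/\E s^p$, the variable $c^2$ has the law $\Be(\frac d2,\frac{d+p}{2})$. Under the one weighted by $c^p/\E c^p$, it has the law $\Be(\frac{d+p}2,\frac d2)$, so by \eqref{eq:beta}, $bc^2$ has the law $\Be(\frac d2,\frac{d+p}{2})$. As $\E s^p = \E c^p$, we get
\begin{equation}\label{eq:model}
\E s^p\1_{\{c>\lambda\}} = \E c^p\1_{\{\sqrt b\,c>\lambda\}}, \qquad 0 \leq \lambda \leq 1.
\end{equation}

Let $Q$ be given by Lemma \ref{lm:Q}. The variables $M(y)$ and $M(x)$ are distributed as $Q(s)$ and $Q(c)$, respectively, and $s$ is a decreasing function of $c$. The Hardy--Littlewood rearrangement inequality gives
\[
\E M(y)^p\psi(M(x)) \geq \E Q(s)^p\psi(Q(c)).
\]
Moreover, $\sqrt b\,Q(c) \leq Q(\sqrt b\,c)$. It thus suffices to show that
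\[
\E Q(s)^p\psi(Q(c)) \geq \E Q(c)^p\psi\big(Q(\sqrt b\,c)\big).
\]
Almost everywhere, the nondecreasing function $\psi\circ Q$ is a positive mixture of indicators $\1_{(\lambda,1]}$, and the nonincreasing function $(Q(r)/r)^p$ is a positive mixture of indicators $\1_{(0,\tau]}$. We are left with proving that
\[
\E s^p\1_{\{s\leq\tau\}}\1_{\{c>\lambda\}} \geq \E c^p\1_{\{c\leq\tau\}}\1_{\{\sqrt b\,c>\lambda\}}, \qquad \lambda,\tau \in [0,1].
\]
The two events on the left are nested. By \eqref{eq:model}, the left hand side therefore equals
\[
\min\left\{\E s^p\1_{\{s\leq\tau\}},\ \E s^p\1_{\{c>\lambda\}}\right\} = \min\left\{\E c^p\1_{\{c\leq\tau\}},\ \E c^p\1_{\{\sqrt b\,c>\lambda\}}\right\},
\]
which is at least the right hand side.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:pl2}]
Since $W(0) = 1$ by \eqref{eq:W}, we may assume that $h > 0$. Here $\frac12 \leq \alpha \leq 1$ and $b \sim \Be(\frac12,\alpha)$. By Lemma \ref{lm:W}, on $(0,\infty)$,
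\begin{equation}\label{eq:Wprop}
W' \geq 0, \qquad W'' \leq 0, \qquad (tW'(t))' \geq 0.
\end{equation}
For $u, v \geq 0$, set
\[
G(u,v) = u^\alpha\E W(bu+v), \qquad F(u,v) = G(u,v)+G(v,u).
\]
These functions are continuous, and smooth for $u,v > 0$. Subscripts will denote their partial derivatives. As in Kantorovich duality, we look for an additive minorant of $F$ which touches it on the line $u+v = h$. Define $\varphi$ on $(0,h)$ by
\[
\varphi'(u) = F_1(u,h-u), \qquad 2\varphi(h/2) = F(h/2,h/2).
\]
Differentiating and using the symmetry of $F$, we see that
\begin{equation}\label{eq:touch}
\varphi(u)+\varphi(h-u) = F(u,h-u), \qquad 0 < u < h.
\end{equation}
We need two claims, which are proved below.

\smallskip
{\bf Claim A.} $F_{12} \geq 0$ on $(0,\infty)^2$.

{\bf Claim B.} $-\varphi''(u) \geq \alpha(1-\alpha)u^{\alpha-2}W(u)$ for $0 < u < h$.
\smallskip

The function $\varphi$ is nondecreasing, as $F_1 \geq 0$, and concave by Claim B. It thus has a finite limit at $h$, and by \eqref{eq:touch} also at $0$. We extend it continuously to $[0,h]$. For a fixed $v \in (0,h)$, the derivative of $u \mapsto F(u,v)-\varphi(u)$ is $F_1(u,v)-F_1(u,h-u)$. By Claim A, it is nonpositive for $u < h-v$ and nonnegative for $u > h-v$. So the minimum is attained at $u = h-v$, and by \eqref{eq:touch} and continuity,
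\[
F(u,v) \geq \varphi(u)+\varphi(v), \qquad u,v \in [0,h].
\]
The pair $(M(x)^2,M(y)^2)$ is exchangeable and takes values in $[0,h]^2$, by Lemma \ref{lm:cx}. Hence
\begin{equation}\label{eq:minor}
\E G\big(M(x)^2,M(y)^2\big) \geq \E\varphi\big(M(x)^2\big).
\end{equation}

Next, we check that
\[
\chi(u) = \frac{\varphi(u)}{\mu_p}-\frac{u^\kappa}{\mu_q}
\]
is concave on $[0,h]$. As $\alpha+\frac12 \geq 1$, the log-convexity of the gamma function gives
\[
\frac{\mu_q}{\mu_p} = \frac{\Gamma(\alpha+\frac12+\delta)}{\Gamma(\alpha+\frac12)} \geq \Gamma(1+\delta),
\]
so $W(u)/\mu_p \geq u^\delta/\mu_q$ by Lemma \ref{lm:W}. Claim B now yields
\[
-\chi''(u) \geq \big(\alpha(1-\alpha)-\kappa(1-\kappa)\big)\frac{u^{\kappa-2}}{\mu_q} \geq 0,
\]
because $\kappa \geq \alpha \geq \frac12$. From \eqref{eq:minor} and Lemma \ref{lm:cx},
\[
\frac{1}{\mu_p}\E G\big(M(x)^2,M(y)^2\big)-\frac{1}{\mu_q}\E M(x)^q \geq \E\chi\big(M(x)^2\big) \geq \E\chi(hc^2).
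\]

It remains to evaluate the right hand side. We have $\E c^r = \mu_r/\Gamma(1+r/2)$. By \eqref{eq:touch} and the exchangeability of $(c,s)$,
\[
\E\varphi(hc^2) = \E G(hc^2,hs^2) = h^\alpha\E c^pW\big(h(1-(1-b)c^2)\big).
\]
Under the measure weighted by $c^p/\E c^p$, the variables $1-b$ and $c^2$ are independent, with laws $\Be(\alpha,\frac12)$ and $\Be(\alpha+\frac12,\frac12)$. By \eqref{eq:beta}, $1-(1-b)c^2$ then has the law $\Be(1,\alpha)$. Thus $\E\varphi(hc^2) = \mu_pI^\alpha W(h)$, and \eqref{eq:W} gives
\[
\E\chi(hc^2) = I^\alpha W(h)-\frac{h^\kappa}{\Gamma(1+\kappa)} = W(h)-1. \qedhere
\]
\end{proof}

In the proofs of the claims, $u,v > 0$, and $W$ and its derivatives are evaluated at $bu+v$ unless an argument is shown. The density of $b$ is proportional to $b^{-1/2}(1-b)^{\alpha-1}$, so an integration by parts in $b$ gives
\begin{equation}\label{eq:parts}
\E\big[b(1-b)uW''\big] = \E\left[\left(\alpha b-\frac{1-b}{2}\right)W'\right].
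\end{equation}

\begin{proof}[Proof of Claim A]
It is enough to show that $G_{12} \geq 0$. By \eqref{eq:Wprop}, we have $buW'' \geq (bu+v)W'' \geq -W'$. Splitting $b = b(1-b)+b^2$ and using \eqref{eq:parts},
\begin{align*}
u^{1-\alpha}G_{12}(u,v) &= \E\big[\alpha W'+b(1-b)uW''+b^2uW''\big] \\
&\geq \E\left[\left(\alpha+\alpha b-\frac{1-b}{2}-b\right)W'\right] = \left(\alpha-\frac12\right)\E\big[(1+b)W'\big] \geq 0. \qedhere
\end{align*}
\end{proof}

\begin{proof}[Proof of Claim B]
Let $v = h-u$. Then
\[
-\varphi''(u) = (G_{12}-G_{11})(u,v)+(G_{12}-G_{22})(v,u).
\]
For the first term, \eqref{eq:parts} gives
\begin{align*}
(G_{12}-G_{11})(u,v) &= \alpha(1-\alpha)u^{\alpha-2}\E W+u^{\alpha-1}\E\big[\alpha(1-2b)W'+b(1-b)uW''\big] \\
&= \alpha(1-\alpha)u^{\alpha-2}\E W+\left(\alpha-\frac12\right)u^{\alpha-1}\E\big[(1-b)W'\big] \\
&\geq \alpha(1-\alpha)u^{\alpha-2}W(v).
\end{align*}
For the second, the concavity of $W$ gives
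\begin{align*}
(G_{12}-G_{22})(v,u) &= \alpha v^{\alpha-1}\E W'(bv+u)-v^\alpha\E\big[(1-b)W''(bv+u)\big] \\
&\geq \alpha v^{\alpha-1}W'(h).
\end{align*}
It therefore suffices to show that
\[
(1-\alpha)u^{\alpha-2}\big(W(u)-W(v)\big) \leq v^{\alpha-1}W'(h).
\]
This is clear when $u \leq v$. When $u > v$, we have $h < 2u$, and since $tW'(t)$ is nondecreasing,
\[
W(u)-W(v) \leq hW'(h)\log\frac uv \leq 2uW'(h)\log\frac uv.
\]
We conclude with the bound $(1-\alpha)\log\frac uv \leq \frac1e\left(\frac uv\right)^{1-\alpha}$, as $\frac2e < 1$.
\end{proof}

\section{General test functions: proof of Theorem \ref{thm:Phi}}\label{sec:Phi}

Let $S$ be as in Theorem \ref{thm:adm} and $Y = \|S\|$. After rescaling, we may assume that $\E Y^2 = 1$. For $p = 2$, the variable $\sqrt b$ in \eqref{eq:stein} is uniform on $[0,1]$. The function $\psi = \Phi''-\Phi''(0)$ is nonnegative, convex and nondecreasing on $[0,\infty)$, and for this choice \eqref{eq:stein} becomes
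\begin{equation}\label{eq:stein2}
\E Y\Phi'(Y) \leq \E\Phi''(Y).
\end{equation}
Scalar inequalities of this kind play a central role in the recent work of Tang and Tkocz \cite{TT}.

We finish with the generator approach to Stein's method (see \cite{Bar}). Let
\[
\Phi_t(u) = \E\Phi\left(e^{-t}u+\sqrt{1-e^{-2t}}\,Z\right), \qquad t \geq 0.
\]
Each $\Phi_t$ satisfies the same assumptions as $\Phi$, and $\partial_t\Phi_t(u) = \Phi_t''(u)-u\Phi_t'(u)$. Polynomial growth allows us to differentiate under the expectation. By \eqref{eq:stein2} applied to $\Phi_t$, the function $t \mapsto \E\Phi_t(Y)$ is nondecreasing. It equals $\E\Phi(Y)$ at $t=0$ and tends to $\E\Phi(Z)$ as $t \to \infty$.\hfill$\square$

\section{Balls and discs: proofs of Corollary \ref{cor} and Theorem \ref{thm:disc}}\label{sec:disc}

\begin{proof}[Proof of Corollary \ref{cor}]
A seminorm is a norm on the quotient by its kernel, so the case $r = \infty$ is Theorem \ref{thm:main}. For $r < \infty$, let $R > 0$ be independent of $X$, with $R^r$ having the gamma distribution of shape $1+n/r$. Then $RX$ has density proportional to $\exp(-\sum_j|t_j|^r)$, so its coordinates are independent and admissible. By Theorem \ref{thm:adm}, for $f \neq 0$,
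\[
\frac{\|f(X)\|_q}{\|f(X)\|_p} = \frac{\|R\|_p}{\|R\|_q}\cdot\frac{\|f(RX)\|_q}{\|f(RX)\|_p} \leq \frac{\|Z\|_q}{\|Z\|_p}.
\]
As $n \to \infty$, we have $\|R\|_p/\|R\|_q \to 1$. The choice $f(t) = |t_1+\dots+t_n|$ and the central limit theorem show that the constant is optimal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:disc}]
Let $q > p$ and let $W$ be as in Lemma \ref{lm:W}; by construction it grows polynomially. Let $(\zeta_j,\zeta_j')$ be independent and uniform on the unit sphere of $\CC^2$. Each component is uniform on the unit disc, and their moduli are negatively dependent because $|\zeta_j|^2+|\zeta_j'|^2 = 1$. The random complex seminorm
\[
N(z) = \left\|\sum_{j=1}^n(\zeta_jz_1+\zeta_j'z_2)a_j\right\|, \qquad z \in \CC^2,
\]
has a unitarily invariant law. Both $N_1 = N(e_1)$ and $N_2 = N(e_2)$ are distributed as $\|\sum_j D_ja_j\|$. We may assume that $\E N_1^p = \Gamma(1+\alpha)$.

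The functions $W$ and $t \mapsto t^\alpha$ both satisfy \eqref{eq:class}, so Lemma \ref{lm:dec} with $\K = \CC$ applies without the assumption $p \geq 1$. We follow it with Theorem \ref{thm:pl1} for $\K = \CC$ and $\psi(t) = W(t^2)$, where now $b \sim \Be(1,\alpha)$, and then with \eqref{eq:W}:
\[
\E W(N_1^2) \geq \frac{\E N_2^pW(N_1^2)}{\Gamma(1+\alpha)} \geq \E I^\alpha W(N_1^2) = \E W(N_1^2)-1+\frac{\E N_1^q}{\Gamma(1+\kappa)}.
\]
Thus $\E N_1^q \leq \Gamma(1+\kappa)$, as required. The squared modulus of a standard complex Gaussian is exponential, so the central limit theorem shows that the constant is optimal.
\end{proof}

Two ranges of exponents are not settled here. The first is $0 < p < 1$ for the interval, where it is natural to ask whether the scalar theorem of \cite{CGT} holds in every normed space. Our proof of \eqref{eq:dec2} needs the convexity of $\|\cdot\|^p$. For the disc this was avoided by using two complex coordinates, for which there is no room in $\R^3$. The second is $2 < p < q$ with $q/p$ not an integer. Finally, a random sign is not a coordinate of a rotationally invariant vector in the plane, so our method does not apply to Kwapie\'n's original conjecture.

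\end{document}
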